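\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\area}{Area}

\begin{document}

\title[Volume bounds for non--obtuse polyhedra]{A direct proof of two--sided
volume bounds for non--obtuse hyperbolic polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the volume of a non--obtuse hyperbolic polyhedron from both sides in
terms of its $1$--skeleton, without deforming the polyhedron. The lower bound
comes from applying the Gauss--Bonnet theorem inside each face. This gives an
elementary proof of Atkinson's two--sided estimate, with better constants.
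The lower half of that estimate requires two hypotheses that are missing from
its original statement, and we show that it is false without either of them.
\end{abstract}

\maketitle

\section{Introduction}

By Andreev's theorem \cite{andreev}, a finite volume hyperbolic polyhedron
$\PP$ with non--obtuse dihedral angles is determined by those angles and its
$1$--skeleton. One may ask how much the $1$--skeleton alone says about the
volume. Suppose that $\PP$ has $N_3$ vertices of degree $3$ and $N_4$ of
degree $4$; no other degrees occur. Let $V_3\approx1.01494$ and
$V_8\approx3.66386$ be the volumes of the regular ideal tetrahedron and
octahedron. Atkinson \cite[Theorem 1.1]{twosided} states that if $\PP$ has no
prismatic $4$--circuits, then
\begin{align}
\vol(\PP)&>\frac{N_3+4N_4-8}{32}\cdot V_8,\label{atklower}\\
\vol(\PP)&<\frac{3N_3+2N_4-2}{4}\cdot V_8+\frac{15N_3+20N_4}{16}\cdot V_3.
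\label{atkupper}
\end{align}
His argument cuts $\PP$ along suborbifolds, deforms the pieces to
right--angled polyhedra using Andreev's theorem and Schl\"afli's formula, and
then applies his bounds for right--angled polyhedra \cite{equiangular}. The
right--angled lower bound rests in turn on Miyamoto's theorem \cite{miyamoto}
and the four color theorem. It is still the estimate used for compact
right--angled polyhedra in \cite{spectra}. Upper bounds have since been
sharpened by Belletti \cite{belletti} and by Egorov and Vesnin \cite{upper}.

Our main theorem applies to all non--obtuse polyhedra, and its proof uses none
of these tools. Write $M_3$ and $M_4$ for the numbers of prismatic
$3$--circuits and $4$--circuits. Write $M_\infty$ for the number of
\emph{cusped circuits}. Such a circuit consists of two faces that meet only in
an ideal vertex and a third face that is adjacent to both and misses that
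vertex.

\begin{theorem}\label{main}
Let $\PP$ be a non--obtuse hyperbolic polyhedron with $N=N_3+N_4$ vertices.
Then
$$\frac{N_3+4N_4-8-6M_3-8M_4-10M_\infty}{32}\cdot5(3-\sqrt5)
\;\le\;\vol(\PP)\;\le\;(2N-7)\cdot V_3.$$
\end{theorem}

The constant $5(3-\sqrt5)\approx3.81966$ is larger than $V_8$, and we obtain
the following.

\begin{corollary}\label{atkinson}
Every non--obtuse hyperbolic polyhedron satisfies \eqref{atkupper}. If it has
no prismatic $4$--circuits, no prismatic $3$--circuits and no cusped circuits,
then it also satisfies \eqref{atklower}.
\end{corollary}

This falls short of the statement in \cite{twosided} by the last two
hypotheses. The shortfall is unavoidable: \emph{inequality \eqref{atklower} is
false as stated there}, and neither hypothesis can be dropped.

\begin{theorem}\label{false}
Each of the following classes contains non--obtuse hyperbolic polyhedra of
arbitrarily small volume:
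\begin{enumerate}
\item polyhedra with $N_3=6$, $N_4=1$ and $M_3=M_4=0$;
\item for any fixed even $N\ge8$, compact polyhedra with $N$ vertices and
$M_4=M_\infty=0$.
\end{enumerate}
\end{theorem}

The step of \cite[Section 5]{twosided} that fails is the deformation to a
right--angled polyhedron. It does not exist if there is a cusped circuit, or if
cutting along prismatic $3$--circuits leaves a tetrahedral piece. For
polyhedra with at least six faces, the hypotheses of Corollary~\ref{atkinson}
are exactly the conditions for a right--angled realization
\cite[Theorem 2.1]{equiangular}. When there are prismatic $3$--circuits, we
also recover the bound obtained by adding up the pieces that do have such a
realization; see \eqref{pieces}. We do not treat the separate results of
\cite{twosided} on prisms and on decompositions along quadrilaterals.

For the lower bound, we assign each point of $\PP$ to its nearest face. The
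part assigned to a face $F$ lies under the graph of a function on $F$. The
Gauss--Bonnet theorem bounds its volume below in terms of the angles at the
corners of the level curves of this function. Because $\PP$ is non--obtuse,
the low level curves turn through nearly a right angle or more in passing from
one neighbor of $F$ to another. It then remains to count corners.

Several ingredients are borrowed. The nearest--face decomposition is the usual
starting point of packing arguments such as Miyamoto's \cite{miyamoto}. The
use of Gauss--Bonnet on a family of level curves goes back at least to Fiala
\cite{fiala}. The graph with which we count corners is a version of
Edelsbrunner's dual complex of a union of balls \cite{edelsbrunner}. The upper
bound is the classical coning argument, as used by Sleator, Tarjan and Thurston
\cite{stt}.

Section~\ref{S:poly} sets up the combinatorics, and Section~\ref{S:decomp}
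describes the decomposition and estimates the angles. The lower bound is proved
in Section~\ref{S:lower} and the upper bound in Section~\ref{S:upper}.
Section~\ref{S:examples} gives examples and proves Theorem~\ref{false}.

\section{Polyhedra and short circuits}\label{S:poly}

Polyhedra are convex and have finite volume. Their faces and edges are taken to
include their ideal vertices. Two faces are \emph{adjacent} if they share an
edge. A \emph{$k$--circuit} is a cyclic sequence of $k$ distinct faces, each
adjacent to the next. As in \cite{twosided}, it is \emph{prismatic} if no two
of the $k$ edges it crosses share a vertex.

Let $\PP$ be non--obtuse. The link of a vertex is a spherical or Euclidean
polygon with no obtuse angle, hence a triangle or a Euclidean rectangle. Two
faces that meet without being adjacent are therefore opposite at an ideal
vertex of degree $4$, and their planes are tangent there. We need one standard
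lemma; see \cite{planes}, or \cite[Lemma 4.4]{equiangular} for a short proof.

\begin{lemma}[Andreev]
Disjoint faces of a non--obtuse hyperbolic polyhedron lie in planes whose
closures in $\overline{\HH}^3$ are disjoint.
\end{lemma}

We work in the hyperboloid model. Let $e_F$ be the inward unit normal of a face
$F$, so that $\langle y,e_F\rangle$ is the hyperbolic sine of the signed
distance from $y$ to the plane of $F$. For $F\ne G$ put
$c_{FG}=-\langle e_F,e_G\rangle$. Then $0\le c_{FG}<1$ if $F$ and $G$ are
adjacent, $c_{FG}=1$ if they meet in a single vertex, and $c_{FG}>1$ if they
are disjoint.

\begin{lemma}\label{three}
Suppose that a point of $\PP$ is at distance $t$ from the planes of three
faces, where $\tanh t<1/3$. Then at most one pair of these faces is
non--adjacent.
\end{lemma}

\begin{proof}
Let $y$ be the point, and suppose that $F$ is adjacent to neither $G$ nor $H$.
Then $w=2e_F+e_G+e_H$ satisfies $\langle w,w\rangle\le6-4-4=-2$. The reversed
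Cauchy--Schwarz inequality gives $4\sinh t=\langle y,w\rangle\ge\sqrt2$, that
is, $\tanh t\ge1/3$.
\end{proof}

The \emph{neighbors} of $F$ are the other faces that meet it, and the remaining
faces are \emph{far} from $F$. The neighbors form a cycle $H_1,\dots,H_k$
around $F$, where $k=k(F)$ counts the edges and the degree $4$ vertices of $F$.
Since $\PP$ has $(3N_3+4N_4)/2$ edges and $2+N_3/2+N_4$ faces,
\begin{equation}\label{euler}
\sum_F\bigl(k(F)-4\bigr)=N_3+4N_4-8.
\end{equation}

Regard $H_1,\dots,H_k$ as the vertices of a convex $k$--gon. A diagonal $HH'$
of this polygon is a \emph{shortcut} of $F$ if one of the following holds:
\begin{itemize}
\item[(S1)] $H$ and $H'$ are adjacent, and at least one of them is adjacent to
$F$;
\item[(S2)] $H$ and $H'$ are both adjacent to $F$ and to some face $G$ that is
far from $F$.
\end{itemize}
A set of non--crossing shortcuts, possibly empty, cuts the $k$--gon into
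polygons with $r_1,\dots,r_j$ sides. The \emph{excess} $s(F)$ is the least
possible value of $\sum_i(r_i-4)^+$, where $x^+=\max(x,0)$. In particular,
$s(F)=(k-4)^+$ if $F$ has no shortcuts.

\begin{lemma}\label{count}
We have $\sum_Fs(F)\ge N_3+4N_4-8-6M_3-8M_4-10M_\infty$.
\end{lemma}

\begin{proof}
Each cut lowers $\sum_i(r_i-4)$ by $2$. By \eqref{euler}, it suffices to show
that the faces have at most $3M_3+4M_4+5M_\infty$ shortcuts in total. Let $HH'$
be a shortcut of $F$.

Suppose that (S1) holds. If both $H$ and $H'$ are adjacent to $F$, the three
faces have no common vertex because $H$ and $H'$ are not consecutive. They form
a prismatic $3$--circuit, and each such circuit arises three times. If $H$
meets $F$ only in a vertex, then $H'$ misses that vertex for the same reason.
We get a cusped circuit, and each arises twice in this way.

Otherwise (S2) holds, and $H$ and $H'$ are not adjacent. If they are disjoint,
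then $F,H,G,H'$ is a prismatic $4$--circuit, and each arises at most four
times. If they meet in a vertex $v$, then $F$ or $G$ misses $v$ and so forms a
cusped circuit with them. A cusped circuit arises in this way at most once with
$v\notin F$ and at most twice with $v\in F$.
\end{proof}

\section{A decomposition by nearest faces}\label{S:decomp}

For a face $F$, let $R_F$ be the set of points of $\PP$ that are at least as
close to the plane $\Pi$ of $F$ as to the plane of any other face. These sets
tile $\PP$. From now on we fix $F$.

\subsection{Level curves}

For $G\ne F$ and $x\in\Pi$, define
$$f_G=\frac{e_G+c_{FG}\,e_F}{1+c_{FG}}\in e_F^\perp,\qquad
u_G(x)=\langle x,f_G\rangle,\qquad u(x)=\min_{G\ne F}u_G(x).$$
Then $F=\{u\ge0\}$. The point $y=x\cosh t+e_F\sinh t$ at height $t$ above $x$
satisfies
\begin{equation}\label{height}
\langle y,e_G\rangle-\sinh t=(1+c_{FG})\cosh t\,\bigl(u_G(x)-\tanh t\bigr).
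\end{equation}
So $R_F$ is given by $0\le\tanh t\le u(x)$. With $X_\tau=\{u\ge\tau\}$ and
$A(\tau)=\area(X_\tau)$, we get
\begin{equation}\label{slices}
\vol(R_F)=\int_0^\infty A(\tanh t)\cosh^2t\,dt\ge\int_0^1A(\tau)\,d\tau.
\end{equation}

The $u_G$ are distinct linear functions, so the sets
$\{x\in F:u_G(x)=u(x)\}$ are convex polygons. Those with non--empty interior
tile $F$, and we call them \emph{regions}. A \emph{wall} is a side common to
two regions, and a \emph{node} is an interior point of $F$ that lies in at
least three regions. To see what happens at an ideal vertex $v$ of $F$, place
$v$ at infinity in the upper half--plane model of $\Pi$. If $v\notin G$, then
$u_G$ tends to infinity at $v$. If $v\in G$, then $u_G$ is an affine function
of the abscissa divided by the ordinate. Hence the regions are vertical strips
near $v$, and $u$ tends to $0$ there. In particular, $X_\tau$ is compact for
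$\tau>0$.

Call $\tau>0$ \emph{regular} if it is not the value of $u$ at a node, and is
not a critical value of $u$ on a wall or inside a region. A linear function has
at most one critical value on a geodesic or on $\Pi$, so only finitely many
$\tau$ are excluded. For regular $\tau$, the set $X_\tau$ is bounded by
disjoint, piecewise smooth, simple closed curves whose \emph{corners} lie on
walls. The exterior angle at a corner between the regions of $G$ and $H$ is the
angle between $\nabla u_G$ and $\nabla u_H$. For a component $Y$ of $X_\tau$,
let $K(Y)$ be the sum of the exterior angles at its corners minus $2\pi\chi(Y)$.
Put $K(\tau)=\sum_YK(Y)$.

\begin{lemma}\label{gb}
Each $K(Y)$ is positive, and $\int_0^TK(\tau)\,d\tau\le2\vol(R_F)$ for $0<T<1$.
\end{lemma}

\begin{proof}
Along any unit speed geodesic, $u_G''=u_G$. So $\partial Y$ has geodesic
curvature $\tau/|\nabla u|$ and bends away from $Y$. The Gauss--Bonnet theorem
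gives
$$K(Y)=\area(Y)+\tau\int_{\partial Y}\frac{ds}{|\nabla u|}>0.$$
Summing over $Y$ and using the coarea formula, we find
$K(\tau)=A(\tau)-\tau A'(\tau)$. The function $A$ is continuous and piecewise
smooth, so $\int_0^TK=2\int_0^TA-TA(T)$. Now apply \eqref{slices}.
\end{proof}

\subsection{Angles at the corners}

Fix a regular value of the form
$$\tau=\tfrac12\sin2\eps,\qquad 0<\eps<\pi/10,$$
and note that $\tau<1/3$. Given $G$ and $H$, write
$p=\langle f_G,f_G\rangle$, $q=\langle f_H,f_H\rangle$ and
$Z=-\langle f_G,f_H\rangle$. Then $p=(1-c_{FG})/(1+c_{FG})$ lies in $[0,1]$ if
$G$ is a neighbor of $F$, and is negative if $G$ is far. The same holds for $q$
and $H$. Moreover
\begin{equation}\label{Z}
Z=\frac{c_{GH}+c_{FG}c_{FH}}{(1+c_{FG})(1+c_{FH})}
=\frac{c_{GH}(1+p)(1+q)+(1-p)(1-q)}{4}\ge0.
\end{equation}
The gradient of $u_G$ at $x$ is $f_G+u_G(x)\,x$, so
\begin{equation}\label{grad}
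\langle\nabla u_G,\nabla u_H\rangle=\langle f_G,f_H\rangle+u_Gu_H.
\end{equation}
The exterior angle at a corner between $G$ and $H$ is therefore the angle
$\alpha=\alpha(G,H)$ given by
\begin{equation}\label{alpha}
\cos\alpha=\frac{\tau^2-Z}{\sqrt{(\tau^2+p)(\tau^2+q)}}.
\end{equation}
We use this formula to define $\alpha(G,H)\in[0,\pi]$ whenever it makes sense.

\begin{lemma}\label{angles}
Suppose that $\alpha=\alpha(G,H)$ is defined and that $p\le q$.
\begin{enumerate}
\item If $Z\ge-p$, then $\alpha\ge\pi/2-\eps$. This applies in particular when
$G$ and $H$ are neighbors of $F$.
\item If $G$ and $H$ are neighbors of $F$ that are not adjacent to each other,
then $\alpha\ge\pi-2\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\tau\le\sin\eps$, it is enough to show that $\cos\alpha\le\tau$. We
may assume that $Z<\tau^2$. If $p\ge1/2$, then $\cos\alpha\le2\tau^2\le\tau$.
If $p<1/2$, then \eqref{Z} gives $q\ge1-8Z\ge(\tau^2-Z)/\tau^2$. Since also
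$\tau^2+p\ge\tau^2-Z$, the denominator in \eqref{alpha} is at least
$(\tau^2-Z)/\tau$.

(2) Here $c_{GH}\ge1$ and $p,q\in[0,1]$, so \eqref{Z} gives
$2Z\ge1+pq\ge p+q$. Hence $Z>\tau^2$ and
$$(\tau^2+p)(\tau^2+q)\le\tau^4+2Z\tau^2+2Z-1=(1+\tau^2)(2Z-1+\tau^2).$$
The inequality of arithmetic and geometric means gives
$(Z-\tau^2)^2\ge(1-3\tau^2)(2Z-1+\tau^2)$. Thus $\cos\alpha<0$ and
\[\cos^2\alpha\ge\frac{1-3\tau^2}{1+\tau^2}\ge1-4\tau^2=\cos^22\eps.\qedhere\]
\end{proof}

The angle at a corner on the region of a far face can be small, but such
corners can be handled in pairs.

\begin{lemma}\label{far}
Let $G$ be far from $F$, and let $H\ne H'$ be neighbors of $F$. If $X_\tau$ has
a corner $x$ between $G$ and $H$ and a corner $x'$ between $G$ and $H'$, then
$\alpha(G,H)+\alpha(G,H')\ge\pi/2-\eps$.
\end{lemma}

\begin{proof}
Since $p<0$, we have $f_G=-\delta o$ for a point $o\in\Pi$, where
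$\delta=\sqrt{-p}$. So $u_G=\delta\cosh d(o,\cdot)$, and $D=\{u_G\le\tau\}$ is
a disk centered at $o$. If $u_H(o)\ge u_G(o)$, then
$Z=\delta u_H(o)\ge\delta^2=-p$, and Lemma~\ref{angles}(1) finishes the proof.
The same is true for $H'$. We may therefore assume that the linear functions
$\ell=u_H-u_G$ and $\ell'=u_{H'}-u_G$ are both negative at $o$.

We have $\ell(x)=0\le\ell'(x)$ and $\ell'(x')=0\le\ell(x')$. So the segment
$[o,x']$ contains a point $x''$ with $\ell(x'')=0\ge\ell'(x'')$, and then the
segment $[x,x'']$ contains a point $z$ with $\ell(z)=\ell'(z)=0$. As $z\in D$,
the functions $u_G$, $u_H$ and $u_{H'}$ have a common value $\sigma\in(0,\tau]$
at $z$. By \eqref{grad}, the vectors
$$\bigl(\nabla u_J(z),\sqrt{\tau^2-\sigma^2}\,\bigr)\in T_z\Pi\oplus\RR,
\qquad J=G,H,H',$$
have inner products $\langle f_I,f_J\rangle+\tau^2$. The angles between them
are thus $\alpha(G,H)$, $\alpha(G,H')$ and $\alpha(H,H')$. The triangle
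inequality for angles and Lemma~\ref{angles}(1) give
$\alpha(G,H)+\alpha(G,H')\ge\alpha(H,H')\ge\pi/2-\eps$.
\end{proof}

\section{Lower bound}\label{S:lower}

We now count the corners, keeping $F$, $\tau$ and $\eps$ as above.

\begin{proposition}\label{corners}
We have $K(\tau)\ge s(F)\,(\pi/2-5\eps)$.
\end{proposition}

\begin{proof}
Give \emph{weight} $1$ to the sides of the $k$--gon $H_1\dots H_k$ and to the
shortcuts, and weight $2$ to all other diagonals. The weight of an inscribed
polygon is the sum of the weights of its sides.

The \emph{cell} of $G$ is the part of its region where $u\le\tau$, provided
this is non--empty. Cells are convex, and together with $X_\tau$ they tile $F$.
By \eqref{height}, Lemma~\ref{three} applies to any three faces chosen from
among $F$ and the faces whose cells contain a given point. This has three
consequences.
\begin{itemize}
\item[(a)] If the cell of a far face $G$ meets the cell of $H$, then $H$ is
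adjacent to both $F$ and $G$. So the cells of far faces are mutually disjoint,
and any two faces whose cells meet that of $G$ span a segment of weight $1$.
\item[(b)] Two adjacent neighbors whose cells meet span a segment of weight
$1$, since one of them must be adjacent to $F$.
\item[(c)] Three neighbors whose cells have a common point span a triangle of
weight at most $4$. Indeed, (b) applies to at least two of its sides.
\end{itemize}

\emph{The dual graph.} Let $\Gamma$ be the plane graph with a vertex in each
cell and an edge across each segment shared by two cells. The cells met on
going around $\partial F$ are those of $H_1,\dots,H_k$, in this order, with one
exception. A neighbor $H_i$ that meets $F$ only in a vertex is skipped if its
vertical strip is empty. In that case
$u_{H_i}\ge\min(u_{H_{i-1}},u_{H_{i+1}})$ throughout $F$, so $H_i$ has no cell
at all. We then add $H_i$ to the outside of $\Gamma$ and join it to $H_{i-1}$
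and $H_{i+1}$. The added triangle has weight at most $4$.

Now $\Gamma$ is bounded by the cycle $H_1\dots H_k$. Its interior vertices are
far faces, and by (a) no two of them are joined. Discard those that are
isolated, so that $\Gamma$ is connected. Call the bounded complementary
components of $\Gamma$ \emph{tiles}. Apart from the added triangles, each tile
surrounds either a single node or a single component $Y$ of $X_\tau$. In the
second case, the successive edges of the tile cross the walls that end at the
successive corners of the outer boundary of $Y$.

\emph{Removing the far faces.} Delete each remaining interior vertex. If it had
degree at least $2$, join the cyclically consecutive faces around it by new
edges that run alongside the deleted ones. These edges have weight $1$ by (a).
After collapsing bigons, we have a dissection of the $k$--gon by non--crossing
diagonals. Triangulate every tile that surrounds a node or is bounded by the
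new edges around a deleted vertex. By (a) and (c), the resulting triangles have
weight at most $4$. Hence each tile of weight $w\ge5$ surrounds its own
component $Y$ of $X_\tau$.

\emph{Adding the angles.} A side of such a tile comes either from one corner of
$Y$ between two neighbors, or from two successive corners on the cell of a far
face. In the first case, if the side has weight $2$, then the two neighbors are
not adjacent, by (b). In the second case the side has weight $1$. So by
Lemmas~\ref{angles} and~\ref{far}, each side accounts for exterior angles whose
sum is at least $\pi/2-\eps$ times its weight. Since $\chi(Y)\le1$ and
$w\le5(w-4)$,
$$K(Y)\ge w(\pi/2-\eps)-2\pi\ge(w-4)(\pi/2-5\eps).$$
All other components have $K(Y)>0$. Therefore
$K(\tau)\ge(\pi/2-5\eps)\sum(w-4)^+$, where the sum is over all tiles.

Finally, the diagonals of weight $1$ in the dissection are non--crossing
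shortcuts. Consider one of the polygons into which they cut the $k$--gon. If it
has $r$ sides and contains $d$ diagonals of weight $2$, then its tiles satisfy
$\sum(w-4)=r+4d-4(d+1)=r-4$. Hence the sum of $(w-4)^+$ over all tiles is at
least $s(F)$.
\end{proof}

\begin{theorem}\label{faces}
Every face $F$ of a non--obtuse hyperbolic polyhedron satisfies
$$\vol(R_F)\ge\frac{5(3-\sqrt5)}{32}\cdot s(F).$$
\end{theorem}

\begin{proof}
Since $d\tau=\cos2\eps\,d\eps$, Lemma~\ref{gb} and Proposition~\ref{corners}
give
$$2\vol(R_F)\ge s(F)\int_0^{\pi/10}\Bigl(\frac\pi2-5\eps\Bigr)\cos2\eps\,d\eps
=\frac54\Bigl(1-\cos\frac\pi5\Bigr)s(F).$$
It remains to note that $1-\cos(\pi/5)=(3-\sqrt5)/4$.
\end{proof}

Summing over the faces and applying Lemma~\ref{count} proves the lower bound in
Theorem~\ref{main}. When $M_3=M_4=M_\infty=0$, this gives \eqref{atklower} if
$N_3+4N_4>8$, and otherwise \eqref{atklower} is trivial.

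Theorem~\ref{faces} gives more when $M_4=M_\infty=0$. In that case every
shortcut comes from a prismatic $3$--circuit, and by planarity no two shortcuts
of a face cross. A further cut never increases $\sum(r_i-4)^+$, so $s(F)$ is
attained by cutting along all of them. Split the $1$--skeleton of $\PP$ along
all prismatic $3$--circuits, and cap each side of each cut with a vertex, to
obtain abstract polyhedra $P_1,\dots,P_n$. The polygons cut out by the
shortcuts are the cycles of neighbors in the $P_j$. So \eqref{euler}, applied
to each $P_j$, yields
\begin{equation}\label{pieces}
\vol(\PP)\ge\frac{5(3-\sqrt5)}{32}\sum_{j=1}^n
\bigl(N_3(P_j)+4N_4(P_j)-8\bigr)^+.
\end{equation}

\section{Upper bound}\label{S:upper}

Divide the faces of $\PP$ into triangles without adding vertices. By Euler's
formula there are $2N-4$ triangles. Cone them to a vertex $v$ of $\PP$. At
least three of them lie in faces containing $v$, so $\PP$ is a union of at most
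$2N-7$ tetrahedra. Every hyperbolic tetrahedron has volume at most $V_3$
\cite{milnor}. Hence $\vol(\PP)\le(2N-7)V_3$, which completes the proof of
Theorem~\ref{main}.

Since $V_8>2V_3$, the right side of \eqref{atkupper} is greater than
$$\Bigl(\frac{39}{16}N_3+\frac94N_4-1\Bigr)V_3>(2N-7)V_3.$$
This completes the proof of Corollary~\ref{atkinson}.

\section{Examples}\label{S:examples}

The right--angled triangular bipyramid has $N_3=2$, $N_4=3$ and
$M_3=M_4=M_\infty=0$. Theorem~\ref{main} bounds its volume below by $0.716$,
and the true value is $V_8/4\approx0.916$; see \cite{egorov}. So the constant
$5(3-\sqrt5)$ cannot be raised beyond $4V_8/3\approx4.885$. The next two
families prove Theorem~\ref{false}.

\subsection{A cube with a collapsed edge}

These polyhedra are Lambert cubes with one essential angle equal to zero
\cite{kellerhals}. Let $0<b\le1/2$ and $a=\sqrt{2-b^2}$. In the upper
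half--space model, let $\PP$ be the set of points that lie over the rectangle
$[0,a]\times[0,b]$ and outside the unit hemispheres centered at $(0,0)$ and
$(a,b)$. The centers are $\sqrt2$ apart, so the hemispheres are orthogonal.
Each hemisphere is orthogonal to the two vertical faces through its center,
meets the other long vertical face at angle $\arccos b$, and misses the other
short one. Thus $\PP$ is non--obtuse.

There is a vertex of degree $4$ at infinity. There are six vertices of degree
$3$, lying over the corners of the rectangle and over $(1/a,0)$ and
$(a-1/a,b)$. The edges crossed by a prismatic $4$--circuit have eight distinct
endpoints, and $\PP$ has only seven vertices, so $M_4=0$. The only triples of
pairwise adjacent faces are those at the six finite vertices, so $M_3=0$.

Every point of the rectangle is within $1/a$ of one of the two centers. So the
height $h$ of the floor of $\PP$ satisfies $h^2\ge1-1/a^2\ge3/7$, and
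$$\vol(\PP)=\int_0^b\!\!\int_0^a\frac{dx\,dy}{2h^2}\le\frac{7ab}{6}<2b.$$
This proves Theorem~\ref{false}(1). Inequality \eqref{atklower} would give
$\vol(\PP)>V_8/16>0.228$, which already fails for $b=1/10$.

\subsection{A chain of truncated tetrahedra}

For small $\delta>0$, let $T$ be the ideal tetrahedron with faces $1,2,3,4$ in
which faces $i$ and $j$ meet at angle $\theta_{|i-j|}$, where
$\theta_1=\theta_3=\pi/2-\delta$ and $\theta_2=2\delta$. Its volume is
$2\Lambda(\pi/2-\delta)+\Lambda(2\delta)$, where $\Lambda$ is the Lobachevsky
function \cite{milnor}. This tends to $0$ with $\delta$.

Now decrease $\theta_2$ by $\eta$ and increase $\theta_3$ by $2\eta$, where
$\eta>0$ is much smaller than $\delta$. The Gram matrix keeps its signature, so
there are four planes with the new angles. The vertices $(1,2,4)$ and $(1,3,4)$
have angle sum $\pi+\eta$ and become finite. The vertices $(1,2,3)$ and
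$(2,3,4)$ have angle sum $\pi-\eta$ and become hyperideal. Truncating these two
by their polar planes gives a compact non--obtuse polyhedron $W$ with two
disjoint triangular faces, each orthogonal to its neighbors. The volume of a
tetrahedron with finite, ideal or truncated vertices depends continuously on
its dihedral angles, by Ushijima's formula \cite{ushijima}. So $\vol(W)$ can be
made arbitrarily small.

Take copies $W_1,\dots,W_n$ of $W$, and relabel the faces $1,2,3,4$ of $W_i$ as
$i,\dots,i+3$. The triangles cut off by the faces $i+1,i+2,i+3$ in $W_i$ and in
$W_{i+1}$ have the same angles, so we may glue them, matching the labels. All
dihedral angles along these triangles are right. Hence faces with equal labels
merge, and the union is a compact convex non--obtuse polyhedron $\PP$ of volume
$n\vol(W)$.

Label the two remaining triangles $0$ and $n+4$. Distinct faces $i$ and $j$ of
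$\PP$ are adjacent exactly when $|i-j|\le3$. The vertices are the triples
$(i,i+1,i+3)$ and $(i,i+2,i+3)$ for $0\le i\le n+1$, together with $(0,1,2)$
and $(n+2,n+3,n+4)$. Thus $N=2n+6$, and $M_\infty=0$ because $\PP$ is compact.

Suppose that $\PP$ has a prismatic $4$--circuit, and let $i$ be its least
label. No three consecutive faces of the circuit form a vertex, so the two
faces next to $i$ must be $i+1$ and $i+2$. The fourth face is adjacent to
$i+1$, so it is $i+3$ or $i+4$. Accordingly $(i,i+1,i+3)$ or $(i+1,i+2,i+4)$ is
a vertex formed by three consecutive faces, a contradiction. Hence $M_4=0$,
which proves Theorem~\ref{false}(2). In particular, no lower bound that grows
with the number of vertices follows from the absence of prismatic $4$--circuits
alone.

\end{document}
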